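# Two copies suffice: a short proof of the online monotone embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coester and Huang proved that $n$ points arriving online can be embedded into random hierarchically well-separated trees with distortion $O(\log^2 n)$, provided that tree distances may decrease over time. In normed spaces of constant dimension their bound is $O(\log n)$. We give one short, self-contained proof of both bounds. At each scale we run two independent copies of a standard random partition. We discard the first copy that separates a very close pair, and keep the other forever. The algorithm does not need to know $n$ or the dimension.

## 1. Introduction

Distinct points $x_1,x_2,\dots$ of a metric space $(X,d)$ arrive one at a time. The sequence is fixed in advance but unknown to the algorithm. Write $X_t=\{x_1,\dots,x_t\}$.

A *2-HST* is a metric on the leaves of a rooted tree with weighted nodes. Leaves have weight $0$, other nodes have positive weight, and a child has at most half the weight of its parent. The distance between two leaves is the weight of their least common ancestor.

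An *online monotone embedding* [CH] is a randomized algorithm that, after seeing $x_t$, outputs a 2-HST metric $d_t$ on $X_t$. For every outcome of its random choices it must satisfy
$$d_t\ge d \ \text{ on } X_t \quad\text{(non-contraction)},\qquad d_{t+1}\le d_t \ \text{ on } X_t\quad\text{(monotonicity)}.$$
It has *distortion* $\lambda$ if $\mathbb E\,d_t(u,v)\le\lambda\, d(u,v)$ for all $t$ and all $u,v\in X_t$.

The model of [CH] also lets points depart and return. For bounds in terms of the total number $n$ of points, one can ignore these events and restrict $d_t$ to the points present.

### Previous results

Offline, the optimal distortion is $\Theta(\log n)$ [Bar, FRT].

Online, if distances may never change, the known bounds depend on the aspect ratio $\Delta$. They are $O(\log n\log\Delta)$ in general [IMSZ, BFU] and $O(D\log\Delta)$ in doubling dimension $D$ [BFT]. In terms of $n$ alone, the distortion is $\Omega(n)$ even on the line [IMSZ].

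Coester and Huang introduced the monotone model. Their main theorem [CH, Theorem 1.1] gives distortion $O(\log^2 n)$ for general metrics and $O(\log n)$ for normed spaces of constant dimension, when $n$ is known. For unknown $n$ they obtain $O(\log^2 n\log\log n)$, with an embedding that is allowed to contract distances [CH, Appendix F]. To my knowledge these are the best known bounds, and theirs is the only previous proof.

### The result

Say that $X$ has *dimension at most $D$*, where $D\ge1$, in either of two cases:

- $X$ lies in a real normed space of dimension at most $D$.
- Every ball of $X$ is covered by $2^D$ balls of half its radius.

For an arbitrary metric space, take $D=\infty$. All balls are closed.

**Theorem 1.** *There is an online monotone embedding, using only the distances between the points seen so far, such that for all $a<b\le t$,*
$$\mathbb E\,d_t(x_a,x_b)\le O\big(\min\{\log(a+1),\,D\}\cdot\log b\big)\cdot d(x_a,x_b).$$
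*The implied constant is absolute. In particular, on $n$ points the distortion is $O(\log^2 n)$ in every metric space, and $O(\log n)$ in normed spaces of constant dimension.*

The main contribution is the proof. The statement is also somewhat stronger than that of [CH]. For unknown $n$, it removes both the $\log\log n$ factor and the contraction. It also covers all doubling metrics, with linear dependence on the dimension.

The only tool is a standard random partition. An *online partition* gives each point a permanent label when it arrives. It *separates* two points if their labels differ. Put
$$K_a=\min\{a,9^D\},\qquad \beta_a=20\ln(K_a^2+1)=O\big(\min\{\log(a+1),D\}\big).$$

**Lemma 2 (ball carving).** *For every $s>0$ there is a random online partition, using only $s$ and the distances seen so far, with the following properties.*

1. *It always separates points at distance greater than $s$.*
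2. *If $s\ge4\operatorname{diam}(X_t)$, it separates no two points of $X_t$.*
3. *For $a<b$, it separates $x_a$ and $x_b$ with probability at most $\beta_a\,d(x_a,x_b)/s$.*

Section 2 derives the theorem from the lemma, and Section 3 proves the lemma. No outside result is used.

## 2. Proof of Theorem 1

A *scale* is a number $s=2^j$ with $j\in\mathbb Z$. Sums over $s$ range over scales.

### The algorithm

At every scale $s$, run two independent copies of the partition of Lemma 2. Initially both are *active*.

Call a pair $\{x_a,x_b\}$ with $a<b$ *$s$-tiny* if $b^3\,d(x_a,x_b)\le s$. A copy at scale $s$ becomes *bad* once it separates an $s$-tiny pair. When $x_t$ arrives, label it in every copy, and then apply this rule at every scale:

> **If both copies are active and at least one is bad, discard exactly one bad copy.**

Thus every scale always has an active copy. Output $d_t(u,u)=0$ and, for distinct $u,v\in X_t$,
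$$d_t(u,v)=2\max\{s:\text{ some active copy at scale } s\text{ separates } u \text{ and } v\}.$$
The maximum exists by properties 1 and 2.

For the analysis, discarded copies continue to label points. The labels of a copy therefore depend only on the input and on that copy's own randomness.

### The output is a monotone embedding

*Non-contraction.* Let $s$ be the largest scale with $s<d(u,v)$. An active copy at scale $s$ separates $u$ and $v$ by property 1. Hence $d_t(u,v)\ge2s\ge d(u,v)$.

*Monotonicity.* Labels are permanent, and the set of active copies only shrinks.

*Tree structure.* A partition that separates $u$ from $v$ separates any third point $w$ from at least one of them. So $d_t(u,v)\le\max\{d_t(u,w),d_t(w,v)\}$. Thus $d_t$ is an ultrametric whose nonzero values are powers of two. Such a metric is a 2-HST: the nodes are its balls, ordered by inclusion and weighted by their diameters.

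### Few copies become bad

Let $q_s$ be the probability that a given copy at scale $s$ ever becomes bad. Take a union bound over tiny pairs, apply property 3, and sum a geometric series for each pair:
$$\sum_s q_s\ \le\ \sum_{a<b}\ \sum_{s\ge b^3d(x_a,x_b)}\frac{\beta_a\,d(x_a,x_b)}{s}\ \le\ \sum_{a<b}\frac{2\beta_a}{b^3}\ \le\ \sum_{b=2}^{\infty}\frac{40\ln(b^2+1)}{b^2}\ =:\ Q. \tag{1}$$
The last series converges, so $Q$ is an absolute constant.

### Distortion

Fix $a<b\le t$ and let $\delta=d(x_a,x_b)$. Let $p_s$ be the probability that, after step $t$, some active copy at scale $s$ separates $x_a$ and $x_b$. Bounding the maximum by a sum gives
$$\mathbb E\,d_t(x_a,x_b)\le2\sum_s s\,p_s .$$
We split the scales into three ranges.

- **$s<\delta$.** Since $p_s\le1$, these terms $s\,p_s$ sum to at most $2\delta$.

- **$\delta\le s<b^3\delta$.** There are at most $\lceil3\log_2b\rceil$ such scales. For each, property 3 and a union bound over the two copies give $s\,p_s\le2\beta_a\delta$.

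- **$s\ge b^3\delta$.** Now the pair is $s$-tiny, so an active copy that separates it is bad. The rule leaves a bad copy active only if the other copy has been discarded, and only bad copies are discarded. So *one copy separates the pair and the other copy becomes bad*. For each of the two ways to assign these roles, the two events are independent. Hence $s\,p_s\le2\beta_a\delta\,q_s$.

Adding the three ranges and using (1),
$$\mathbb E\,d_t(x_a,x_b)\le4\delta\big(1+\beta_a\lceil3\log_2b\rceil+\beta_aQ\big)=O(\beta_a\log b)\,\delta. \qquad\blacksquare$$

## 3. Proof of Lemma 2

The lemma is not new. It is Bartal's ball carving with truncated exponential radii [Bar], which was used online in [IMSZ, BFU]. Carving around a net with a locally chosen rate follows [ABN] and, in the online setting, [BFT].

### Construction

Let $R=s/4$. An arriving point becomes a *centre* if its distance to every earlier centre exceeds $R$. When a centre $c$ arrives, let $k_c$ be the number of centres so far within distance $4R$ of $c$, including $c$ itself. The centres and the numbers $k_c$ are not random.

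Give $c$ an independent radius $r_c\in[R,2R]$ with
$$\Pr[r_c\ge z]=\frac{(k_c^2+1)^{\,2-z/R}-1}{k_c^2}\qquad(R\le z\le2R).$$
The right side decreases from $1$ to $0$. Differentiating shows that the density of $r_c$ on $[R,2R]$ is
$$f_c(z)=\frac{\ln(k_c^2+1)}{R}\Big(\Pr[r_c\ge z]+\frac1{k_c^2}\Big). \tag{2}$$

Label each point by the earliest centre $c$ whose ball $B(c,r_c)$ contains it. On arrival, every point is within distance $R$ of some centre, possibly itself. So its label is determined at once and never changes.

Two points with the same label are at distance at most $4R=s$, which is property 1. If $R\ge\operatorname{diam}(X_t)$, then the ball of $x_1$ contains $X_t$, which is property 2.

### A bound on $k_c$

Every centre $c\in X_a$ has $k_c\le K_a$. The bound $k_c\le a$ is clear. For the bound $k_c\le9^D$, note that the centres counted by $k_c$ lie in $B(c,4R)$ and are pairwise more than $R$ apart.

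- In a normed space, the balls of radius $R/2$ around them are disjoint and lie in $B(c,9R/2)$. Comparing volumes gives $k_c\le9^D$.
- In the doubling case, $B(c,4R)$ is covered by $8^D$ balls of radius $R/2$, and each contains at most one centre.

### Property 3

Let $u=x_a$, $v=x_b$ and $\delta=d(u,v)$. Say that a centre *hits* if its ball contains at least one of $u,v$, and *cuts* if its ball contains exactly one. The pair is separated exactly when the first centre that hits also cuts. Since $u$ is labelled on arrival, this first centre lies in the set
$$C=\{\text{centres } c\in X_a:\ \ell_c\le2R\},\qquad\text{where } \ell_c=\min\{d(c,u),d(c,v)\}.$$

A centre $c\in C$ hits exactly when $r_c\ge\ell_c$. It cuts only if $\ell_c\le r_c<\ell_c+\delta$. On this interval $\Pr[r_c\ge z]\le\Pr[c\text{ hits}]$, so integrating (2) gives
$$\Pr[c\text{ cuts}]\le\theta\big(\Pr[c\text{ hits}]+k_c^{-2}\big),\qquad\text{where }\theta=\frac{\delta\ln(K_a^2+1)}{R}.$$
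The event that no earlier centre hits is independent of $r_c$. Multiply by its probability and sum over $c$:
$$\Pr[u,v\text{ are separated}]\le\theta\Big(\sum_{c\in C}\Pr[c\text{ is the first to hit}]+\sum_{c\in C}k_c^{-2}\Big).$$

The first sum is at most $1$. For the second, the centres within $2R$ of $u$ are pairwise within $4R$, so the $i$-th of them to arrive has $k_c\ge i$. The same holds for $v$. The second sum is therefore at most $2\sum_{i\ge1}i^{-2}<4$. So the pair is separated with probability at most $5\theta=\beta_a\delta/s$. $\qquad\blacksquare$

## 4. Comparison and remarks

**What is taken from [CH].** The guiding principle is due to Coester and Huang: a very close pair should stay separated only if two independent unlikely events occur. They find both events inside a single partition, using the radii of two different balls, and they let one designated ball merge with its neighbours.

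**What is simpler.** Two changes remove most of their argument.

1. *The two events come from two copies, and we discard instead of merging.* No cluster is ever modified, so there is no merging procedure and no diameter bound for merged clusters. Section 2 also never looks inside the partition, so it covers general metrics and normed spaces at once. In [CH], normed spaces need a second merging rule and analysis on the line, followed by extensions to $\ell_\infty^D$ and to other norms.

2. *We sum the failure probabilities over all scales in (1).* The proof in [CH] bounds the failure probability uniformly at each scale, and so must count the scales that matter. That takes a bound of $O(n)$ on the number of relevant scales, proved with a minimum spanning tree and an induction on subset sums, together with an analysis of the remaining scales. The geometric series in (1) replaces these steps. It also allows the threshold $b^3$ to depend on the arrival time, so unknown $n$ needs no phases.

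**Old distances rarely change.** They change only when a copy is discarded. By (1), the expected number of discards is at most $2Q=O(1)$, even over an infinite sequence.

**The algorithm is finite.** At time $t$, a copy at a scale below the least distance in $X_t$ separates all pairs, and a copy at a scale $s\ge4\operatorname{diam}(X_t)$ separates none. Neither kind is bad, whatever its radii. So only the finitely many scales in between need to be simulated, and radii can be sampled when first needed.

**Scope.** This note does not close the gap between $\Omega(\log n)$ and $O(\log^2n)$ for general metrics. It does not address the separate deterministic and width-dependent bounds of [CH].

## References

[ABN] I. Abraham, Y. Bartal and O. Neiman. Advances in metric embedding theory. STOC 2006.

[Bar] Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.

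[BFT] S. Bhore, A. Filtser and C. D. Tóth. Online duet between metric embeddings and minimum-weight perfect matchings. SODA 2024. arXiv:2310.14078.

[BFU] Y. Bartal, O. N. Fandina and S. W. Umboh. Online probabilistic metric embedding: a general framework for bypassing inherent bounds. SODA 2020. arXiv:2408.16298.

[CH] C. Coester and Y. Huang. Online monotone metric embeddings. ICALP 2026, LIPIcs 374, article 66. arXiv:2604.27059. Theorem and appendix numbers refer to the arXiv version.

[FRT] J. Fakcharoenphol, S. Rao and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. J. Comput. Syst. Sci. 69(3):485–497, 2004.

[IMSZ] P. Indyk, A. Magen, A. Sidiropoulos and A. Zouzias. Online embeddings. APPROX-RANDOM 2010.
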